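\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hV}{\hat{V}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hfg}{\hat{\fg}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\AT}{\mathbf{A}}
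\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCfr}{\mathcal{C}^{\mathrm{fr}}}
\newcommand{\vr}{\varrho}
\newcommand{\ddz}{\frac{dz}{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[Regular strata and horizontal sections]{Regular strata and
  horizontal sections for flat $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $S$ be a maximal torus, not necessarily split, in the loop group
  of a reductive group $G$.  Bremer and Sage proved that the formal
  flat $G$-bundles containing an $S$-regular stratum of depth $r$ are
  classified by the orbits of the relative affine Weyl group on a
  space of formal types.  We give a short, self-contained proof of
  this theorem and of its framed version for all $r\ge 0$.  The proof
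  replaces the Cartan subalgebra $\fs$ of $S$ by the affine space of
  connections that preserve $\fs$.  The normalizer of $S$ acts on this
  space by gauge transformations, and the horizontal sections of a
  normal form determine $\fs$.
\end{abstract}

\maketitle

\section{Introduction}

An irregular formal connection whose leading coefficient is regular
semisimple can be diagonalized.  The polar part of the diagonal form is
then a complete invariant, up to the Weyl group and integral shifts of
the residue.  This classical fact underlies the work of Jimbo, Miwa,
and Ueno~\cite{JMU} and of Boalch~\cite{Boa} on isomonodromy.  It says
nothing about connections of fractional slope, such as the Airy
connection or the rigid connection of Frenkel and Gross~\cite{FG}.

To include such examples, Bremer and Sage take leading terms with
respect to Moy-Prasad filtrations~\cite{BS1,BS2,BS}.  A leading term in
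this sense is called a stratum.  Roughly, it is $S$-regular if it is
regular semisimple with centralizer a given maximal torus $S$ of the
loop group.  The main theorem of~\cite{BS} has two parts.  First, a
connection containing an $S$-regular stratum of depth $r$ can be gauged
into $\fs=\mathrm{Lie}(S)$, and the resulting polar part, its formal
type, is a complete invariant of the framed
connection~\cite[Theorems 5.1 and 5.6]{BS}.  Second, the unframed
isomorphism classes are the orbits of the relative affine Weyl group
$\hW_S$ on the set $\AT(S,r)$ of formal types~\cite[Theorem 5.13]{BS}.
These connections are now called toral; see~\cite{KS,Sa} for
applications.

The proof in~\cite{BS} conjugates $S$ into a graded compatible
position, using Galois cohomology and a successive approximation, and
constructs special diagonalizing elements.  Two more successive
approximations give the normal form.  Isomorphisms are then analyzed
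with the affine Bruhat decomposition and the theory of minimal
$K$-types.  Another approach is to pass to a ramified cover, apply the
reduction theory of Babbitt and Varadarajan~\cite{BV}, and classify the
descent data.  Fernandez Herrero~\cite{FH} does this for arbitrary
formal connections.  Jakob and Yun~\cite[\S 2]{JY} treat isoclinic
connections in this way, using the differential Galois group, and
Yi~\cite{Yi} builds on their results to classify the irreducible ones.
A parahoric version of reduction theory is developed in~\cite{HHSZ}.

Our aim is to prove both parts of the theorem without these tools.  A
basic difficulty is that a connection with matrix in $\fs$ need not
preserve $\fs$, because differentiation need not do so.  In
Section~\ref{sec:cartan}, we solve one linear equation to find an
element $c$ such that the connections which do preserve $\fs$ are those
with matrix in $c+\fs$.  The normalizer $N(S)$ acts on $c+\fs$ by gauge
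transformations, and this turns out to be the action used in~\cite{BS}.
Section~\ref{sec:regular} contains the only successive approximation in
the paper.  In Section~\ref{sec:iso}, we use it to bring a connection
to the form $c+A$, where $A$ represents a formal type.  Over a
splitting field of $S$, the horizontal sections of the adjoint
connection of $c+A$ span the Cartan subalgebra.  Every isomorphism
between two such forms therefore lies in $N(S)$, and the classification
follows.  The isomorphism is defined over the base field from the
start, so no descent data arise.

Several ingredients have earlier sources.  The successive approximation
is the classical one, as in~\cite{BV,BS}.  The statement of
Lemma~\ref{split} is a form of the tame corestriction
lemma~\cite[Lemma 4.2]{BS} and is familiar in the $p$-adic setting from
Adler's work~\cite{Ad}; here it comes from a polynomial identity.
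Derivations preserving $\fs$ occur in~\cite[Lemma 3.4]{BS}, where the
derivation is fixed and the torus is later moved to fit it.  We fix the
torus and correct the derivation, much as in Kato's adiabatic
connection~\cite{Ka}.  The argument with horizontal sections is a Lie
algebra counterpart of the observation in~\cite[\S 2]{JY} that the
differential Galois group of an isoclinic connection normalizes a
maximal torus.  The theorems themselves are due to Bremer and Sage.
Our contribution is the proof by way of $c+\fs$.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$ of characteristic zero.
The group $G$ is connected reductive, and $T$ is a maximal torus with
normalizer $N$, roots $\Phi$, and root spaces $\fu_\alpha\subset\fg$.
A character of $T$ and its differential are denoted by the same letter.
We fix a faithful representation $V$ of $G$ and a nondegenerate
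invariant symmetric form $\langle\,,\rangle$ on $\fg$.

Put $F=k((z))$, $\fo=k[[z]]$, and $\tau=z\frac{d}{dz}$.  A hat denotes
$F$-points, as in $\hG$, $\hfg$, and $\hV$.  For a finite extension
$E=k((z^{1/e}))$, let $\fo_E$ be the ring of integers, $\fp_E$ its
maximal ideal, and $v$ the valuation with $v(z)=1$.  Then
\begin{equation}\label{dlog}
  \tau(f)/f\in v(f)+\fp_E\qquad (f\in E^\times).
\end{equation}

A trivialized formal flat $G$-bundle is an operator $d+M\ddz$ with
$M\in\hfg$, and we call $M$ its matrix.  Isomorphism classes are the
orbits of the gauge action $g\cdot M=\Ad(g)M-\tau(g)g^{-1}$ of $\hG$.
Write $D_M=\tau+\ad M$; this is a derivation of the Lie algebra $\hfg$.
As operators on $\hV$ and $\hfg$ respectively,
\begin{equation}\label{conj}
  \tau+g\cdot M=g(\tau+M)g^{-1},\qquad
  D_{g\cdot M}=\Ad(g)D_M\Ad(g)^{-1}.
\end{equation}
The same formulas hold over $E$.

\subsection{Filtrations and maximal tori}

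Let $\Ao=X_*(T)\otimes\R$ be the standard apartment.  For $x\in\Ao$,
the Moy-Prasad lattice $\hV_{x,\ell}$ is the $\fo$-span of the spaces
$z^nV_\chi$ with $n+\chi(x)\ge\ell$, where $V_\chi$ is the
$\chi$-weight space~\cite{MP}.  A strict inequality defines
$\hV_{x,\ell+}$.  The jumps of this filtration are discrete, $\tau$
preserves each lattice, $z\hV_{x,\ell}=\hV_{x,\ell+1}$, and
$\hfg_{x,j}\hV_{x,\ell}\subset\hV_{x,j+\ell}$.  All of this applies to
the adjoint representation as well.

The parahoric subgroup $\hG_x$ preserves these lattices.  Its
pro-unipotent radical $\hG_{x+}$ acts trivially on their successive
quotients, is complete, and contains $\exp X$ for $X\in\hfg_{x,0+}$.
Expanding $e^X(\tau+M)e^{-X}$ gives
\begin{equation}\label{exp}
  \exp(X)\cdot M=M-\sum_{i\ge0}\frac{(\ad X)^i}{(i+1)!}\,D_MX.
\end{equation}

Let $S\subset\hG$ be a maximal torus with Lie algebra $\fs$, and from
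now on let $E$ be its minimal splitting field.  A \emph{diagonalizer}
is an element $h\in G(E)$ with $hS(E)h^{-1}=T(E)$.  We fix one, taking
$h=1$ if $S=\hT$.  The grading of $\ft(E)$ by powers of $z$ transports
to a grading of $\fs(E)$ which is independent of $h$, and hence Galois
stable.  Thus each $X\in\fs$ is uniquely a series $\sum_j X_j$ with
\[
  X_j\in\fs(j):=\fs\cap\Ad(h)^{-1}(z^j\ft),\qquad j\in\tfrac1e\Z.
\]
We put $\fs(j)=0$ for other real $j$.  Let $\fs_\ell$ and $\fs_{\ell+}$
consist of the series supported in degrees $\ge\ell$ and $>\ell$.  The
point $x$ is \emph{compatible} with $S$ if
$\fs\cap\hfg_{x,\ell}=\fs_\ell$ for all $\ell$.

Let $\fm=\fs^\perp$, and let $\pi$ be the projection of
$\hfg=\fs\oplus\fm$ onto $\fs$.  For $X\in\fs$ and $\alpha\in\Phi$, we
abbreviate $\alpha(\Ad(h)X)\in E$ to $\alpha(X)$.  These are the
eigenvalues of the semisimple operator $\ad X$ on $\fm$.  The
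normalizer $N(S)\subset\hG$ preserves $\fm$.  It acts on $\fs$ through
the Weyl group, so it preserves the grading and permutes the functions
$\alpha$.  The relative affine Weyl group is $\hW_S=N(S)/S_0$, where
$S_0=S\cap h^{-1}T(\fo_E)h$.

\begin{conv}
  As in~\cite[\S 5]{BS}, we fix $r\ge0$ and a maximal torus $S$
  compatible with some point of $\Ao$, and we take $S=\hT$ if $r=0$.
\end{conv}

\subsection{Strata and formal types}

The definitions in~\cite{BS} are phrased in terms of smooth duals.  We
identify $\hfg$ and $\fs$ with their smooth duals by the pairing
$\Res\langle\,,\rangle\ddz$.  This respects the filtrations, and the
maps $\rho_\fs$ and $\pi_\fs^*$ of~\cite{BS} become $\pi$ and the
inclusion of $\fs$.

A \emph{stratum} of depth $r$ is then a triple $(x,r,\beta)$ with
$x\in\Ao$ and $\beta$ a coset in $\hfg_{x,-r}/\hfg_{x,-r+}$.  A matrix
$M$ \emph{contains} the stratum if $M-\tx\in\beta$, where $\tx$ is the
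image of $x$ in $\ft$.  The term $\tx$ has no effect when $r>0$, and is
then omitted.  When $r=0$, one assumes that $x$ is rational or that
$\R\subset k$, so that $\tx$ is defined.  A flat $G$-bundle contains a
stratum if its matrix in some trivialization does.

\begin{defn}[{\cite[\S 4]{BS}}]
  The stratum $(x,r,\beta)$ is \emph{$S$-regular} if $x$ is compatible
  with $S$ and the following conditions hold.
  \begin{enumerate}
  \item[(R1)] The connected centralizer of each element of $\beta$ is
    $\hG_{x+}$-conjugate to $S$.
  \item[(R2)] If $r>0$, then $\beta\ne0$.  If $r=0$, then the element
    $b\in\beta\cap\ft$ is \emph{nonresonant}, meaning that
    $\alpha(b+\tx)\notin\Z_{<\alpha(\tx)}$ for all $\alpha\in\Phi$.
  \end{enumerate}
\end{defn}

The condition $\beta\neq0$ says that the stratum is fundamental; it
follows from (R1) unless $G$ is a torus.  Since $\beta$ is stable under
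$\Ad(\hG_{x+})$, condition (R1) implies that $\beta$ meets
$\fs\cap\hfg_{x,-r}=\fs_{-r}$.  This shows that $b$ exists.  Adding
$\tx\in\ft$ when $r=0$, it also shows that
\begin{equation}\label{meets}
  \text{every $S$-regular stratum $(x,r,\beta)$ is contained in some
    $A\in\fs_{-r}$.}
\end{equation}

Write $[A]$ for the class of $A\in\fs$ modulo $\fs_{0+}$.  Let
$\AT_x(S,r)$ be the set of classes of those $A\in\fs_{-r}$ which
contain an $S$-regular stratum $(x,r,\beta)$.  The set of \emph{formal
  types} is $\AT(S,r)=\bigcup_x\AT_x(S,r)$.  For $n\in N(S)$ and
$A\in\fs$, set
\[
  \vr(n)A=\Ad(n)A-\pi(\tau(n)n^{-1}).
\]
This is the formula of~\cite[\S 5.2]{BS}.  Corollary~\ref{action} and
Proposition~\ref{regular} will show that it defines an action of
$\hW_S$ on $\AT(S,r)$.

\section{Connections preserving a Cartan subalgebra}\label{sec:cartan}

\subsection{Generic elements}

We will work with the following concrete substitutes for regularity.

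\begin{defn}
  An element $A\in\fs_{-r}$ is \emph{generic} if its leading term
  $A_{-r}$ is regular, that is, if $v(\alpha(A))=-r$ for all
  $\alpha\in\Phi$.  A generic element is \emph{admissible} if either
  $r>0$ and $A_{-r}\ne0$, or $r=0$ and $\alpha(A_0)\notin\Z$ for all
  $\alpha\in\Phi$.
\end{defn}

If $(x,r,\beta)$ is $S$-regular and $Y\in\beta\cap\fs_{-r}$, then
$Y_{-r}$ also lies in $\beta$, so $Y$ is generic by (R1).  The
classification is therefore vacuous unless a generic element exists,
and we assume from now on that one does.  The letter $x$ will denote a
point compatible with $S$.  We write $\hfg_\ell=\hfg_{x,\ell}$ and
$\fm_\ell=\fm\cap\hfg_\ell$.

\begin{lem}\label{split}
  For all $\ell$, we have $\hfg_\ell=\fs_\ell\oplus\fm_\ell$.  If $Y$
  is generic, then $\ad Y$ maps $\fm_{\ell+r}$ bijectively onto
  $\fm_\ell$.
\end{lem}

\begin{proof}
  Define $P,Q\in F[t]$ by
  \[
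    P(t)=\prod_{\alpha\in\Phi}\Bigl(1-\frac{t}{\alpha(Y)}\Bigr)=1-tQ(t).
  \]
  Then $P(\ad Y)=\pi$, and $Q(\ad Y)$ inverts $\ad Y$ on $\fm$.  The
  coefficient of $t^i$ in $P$ has valuation at least $ir$, while
  $(\ad Y)^i\hfg_\ell\subset\hfg_{\ell-ir}$.  Hence
  $\pi(\hfg_\ell)\subset\fs\cap\hfg_\ell=\fs_\ell$ and
  $Q(\ad Y)\fm_\ell\subset\fm_{\ell+r}$.
\end{proof}

\subsection{The action of the normalizer}

\begin{prop}\label{c}
  There is a unique $c\in\fm$ such that
  \[
    \{M\in\hfg\mid D_M\fs\subset\fs\}=c+\fs.
  \]
  It lies in $\hfg_{x,0}$ for every $x$ compatible with $S$, and
  $h\cdot c\in\ft(\fo_E)$ for every diagonalizer $h$.  If $S=\hT$, then
  $c=0$.
\end{prop}

\begin{proof}
  Take a generic $Y$.  As $\tau Y\in\hfg_{-r}$, Lemma~\ref{split}
  provides $c\in\fm_0$ with
  \[
    [Y,c]=(1-\pi)\tau Y.
  \]
  Thus $D_cY=\pi(\tau Y)\in\fs$.  For $X\in\fs$, we get
  $[D_cX,Y]=D_c[X,Y]-[X,D_cY]=0$, so $D_cX\in\fs$.  Since $\fs$ is its
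  own normalizer in $\hfg$, the matrices preserving $\fs$ form the
  coset $c+\fs$.  This coset meets $\fm$ only in $c$.  Hence $c$ is
  independent of $x$ and $Y$, and it vanishes for $S=\hT$.

  By~\eqref{conj}, $D_{h\cdot c}$ preserves $\ft(E)$.  So does $\tau$,
  and therefore $h\cdot c\in\ft(E)$.  Since $\tau+c$ preserves
  $\hV_{x,0}$, the operator $\tau+h\cdot c$ preserves the lattice
  $L=h(\fo_E\hV_{x,0})$.  For $0\ne u\in V_\chi$, write
  $L\cap Eu=\fo_Ez^ju$.  The operator multiplies $z^ju$ by
  $j+\chi(h\cdot c)$, so $\chi(h\cdot c)\in\fo_E$.  The weights of $V$
  span $\ft^*$, whence $h\cdot c\in\ft(\fo_E)$.
\end{proof}

\begin{cor}\label{action}
  For $n\in N(S)$ and $A\in\fs$,
  \begin{equation}\label{rho}
    n\cdot(c+A)=c+\vr(n)A\qquad\text{and}\qquad
    \vr(n)A\in\Ad(n)A+\fs_0.
  \end{equation}
  Moreover, $\vr$ induces an action of $\hW_S$ on $\fs/\fs_{0+}$ which
  preserves the set of classes of admissible elements.
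\end{cor}

\begin{proof}
  By~\eqref{conj} and Proposition~\ref{c}, the gauge action of $N(S)$
  preserves $c+\fs$.  Applying $\pi$ to $n\cdot(c+A)$ gives the first
  formula, because $\Ad(n)c\in\fm$.  In particular, $\vr$ is an action,
  and $\vr(n)A=\Ad(n)A+\gamma$ with $\gamma=n\cdot c-c$.  Both $h$ and
  $hn$ are diagonalizers, so
  \[
    \Ad(h)\gamma=hn\cdot c-h\cdot c\in\ft(\fo_E).
  \]
  This is the second formula.  If $n=h^{-1}th\in S$, then
  $\Ad(h)\gamma=-\tau(t)t^{-1}$, and \eqref{dlog} gives
  \begin{equation}\label{transl}
    \chi(\Ad(h)\gamma)\in-v(\chi(t))+\fp_E\qquad(\chi\in X^*(T)).
  \end{equation}
  Thus $S_0$ acts trivially on $\fs/\fs_{0+}$.

  For $r>0$, the leading term of $\vr(n)A$ is $\Ad(n)A_{-r}$, so
  admissibility is preserved.  For $r=0$, we have $N(S)=\hT N$.  The
  group $N$ permutes the numbers $\alpha(A_0)$, and $\hT$ shifts them
  by integers by~\eqref{transl}.
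\end{proof}

\begin{exam}
  Let $G=\GL_2$ and $S=F[\varpi]^\times$, where
  $\varpi=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$.
  The gauge action of $S$ does not preserve $\fs$, as
  $\varpi\cdot0=\diag(0,-1)$.  Here $c=\diag(\frac14,-\frac14)$, and
  one checks that $D_c\varpi=\frac12\varpi$ and
  $\varpi\cdot c=c-\frac12$.
\end{exam}

\section{Regular strata}\label{sec:regular}

The next lemma says that the $\fm$-component of a matrix can be
prescribed beyond the leading term, and that doing so changes the
$\fs$-component only to higher order.

\begin{lem}\label{approx}
  Let $A$ be admissible, let $M,M'\in A+\hfg_{-r+}$, and suppose that
  $M-M'\in\fm_\ell+\fs_{\ell+}$ for some $\ell\ge-r$.  Then
  $p\cdot M\in M'+\fs_{\ell+}$ for some $p\in\hG_{x+}$.  The same holds
  with $\Ad(p)M$ in place of $p\cdot M$, and in that case $A$ need only
  be generic.
\end{lem}

\begin{proof}
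  Put $U=(1-\pi)(M-M')$.  If $U=0$, take $p=1$.  Otherwise let $j$ be
  maximal with $U\in\fm_j$, so that $j\ge\ell$ and $j>-r$.  We claim
  that some $X\in\fm_{j+r}$ satisfies
  \[
    D_AX\equiv U\pmod{\hfg_{j+}}.
  \]
  If $r>0$, solve $[A,X]=U$ by Lemma~\ref{split} and note that
  $\tau X\in\hfg_{j+r}\subset\hfg_{j+}$.  If $r=0$, then $U$ is
  congruent to a finite sum of terms $U_\alpha\in z^{n_\alpha}\fu_\alpha$
  with $n_\alpha=j-\alpha(x)\in\Z$, and we take
  $X=\sum U_\alpha/(n_\alpha+\alpha(A_0))$.

  Now $X\in\hfg_{0+}$ and $[M-A,X]\in\hfg_{j+}$, so \eqref{exp} gives
  $\exp(X)\cdot M\equiv M-U$ modulo $\hfg_{j+}$.  By Lemma~\ref{split},
  \[
    \exp(X)\cdot M-M'\in\fm_{j+}+\fs_{\ell+}.
  \]
  Replace $M$ by $\exp(X)\cdot M$ and repeat.  The jumps of the
  filtration are discrete, so either the process stops or $j\to\infty$.
  The product of the exponentials therefore converges to the required
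  $p\in\hG_{x+}$.

  For the adjoint action, delete $\tau$ from $D_A$ and
  from~\eqref{exp}.  The equation to be solved is then $[A,X]=U$, and
  Lemma~\ref{split} applies for every $r\ge0$.
\end{proof}

\begin{prop}\label{regular}
  The stratum $(x,r,\beta)$ contained in $A\in\fs_{-r}$ is $S$-regular
  if and only if $A$ is admissible and, when $r=0$,
  $\alpha(A_0)\ne\alpha(\tx)$ for all $\alpha\in\Phi$.  Consequently,
  $\AT(S,r)$ is the set of classes of admissible elements.
\end{prop}

\begin{proof}
  Put $Y=A$ if $r>0$ and $Y=A-\tx$ if $r=0$, so that
  $Y\in\beta\cap\fs_{-r}$.  We have seen that (R1) forces $Y$ to be
  generic.  Conversely, let $Y$ be generic.  Lemma~\ref{approx}, with
  $M'=Y$ and $\ell=-r$, conjugates each element of $\beta$ into
  $Y+\fs_{-r+}$.  The elements of this set are generic, so their
  connected centralizer is $S$.  Thus (R1) holds.

  This settles the case $r>0$.  For $r=0$, the element $Y$ is generic
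  exactly when $\alpha(A_0)\ne\alpha(\tx)$ for all $\alpha$.  Condition
  (R2), applied to $\alpha$ and $-\alpha$, says that $\alpha(A_0)$ is
  not an integer different from $\alpha(\tx)$.  Together these give the
  stated criterion.  For the last assertion when $r=0$, take $x=0$.
\end{proof}

\section{Isomorphism classes of flat $G$-bundles}\label{sec:iso}

Let $\cC(S,r)$ be the groupoid of formal flat $G$-bundles containing an
$S$-regular stratum of depth $r$.  An object of the framed groupoid
$\cCfr_x(S,r)$ is such a bundle together with a trivialization whose
matrix contains an $S$-regular stratum $(x,r,\beta)$.  Its morphisms
are the gauge transformations in $\hG_x$ between objects with the same
stratum; see Remark~\ref{framing}.

\subsection{Framed bundles}

\begin{thm}[{\cite[Theorem 5.1]{BS}}]\label{diag}
  Let $(x,r,\beta)$ be an $S$-regular stratum.
  \begin{enumerate}
  \item\label{d1} If $M\in\hfg$ contains $(x,r,\beta)$, then there is
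    $p\in\hG_{x+}$ such that $p\cdot M$ lies in $\fs_{-r}$ and contains
    $(x,r,\beta)$.
  \item\label{d2} If $A\in\fs_{-r}$ contains $(x,r,\beta)$, then
    $A+\hfg_{x,0+}\subset\hG_{x+}\cdot A$.
  \item\label{d3} If $A,B\in\fs_{-r}$ both contain $(x,r,\beta)$ and
    $p\cdot A\in B+\hfg_{x,0+}$ for some $p\in\hG_x$, then $[A]=[B]$.
  \end{enumerate}
\end{thm}

We first record what this means for moduli.

\begin{cor}[{\cite[Theorem 5.6]{BS}}]\label{framed}
  The set of isomorphism classes in $\cCfr_x(S,r)$ is $\AT_x(S,r)$.  It
  equals $\AT(S,r)$ if $r>0$.  If $r=0$, equality holds if and only if
  $\alpha(\tx)\in\Z$ for all $\alpha\in\Phi$.
\end{cor}

\begin{proof}
  Send $[A]$ to the framed bundle with matrix $A$.  Parts \eqref{d2},
  \eqref{d1}, and \eqref{d3} of the theorem say that this map is well
  defined, surjective, and injective.  Proposition~\ref{regular} gives
  equality in the stated cases.  Suppose instead that $r=0$ and
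  $\alpha(\tx)\notin\Z$.  Choose $y\in X_*(T)\otimes\Q\subset\ft$ on
  which $\pm\alpha$ are the only roots to vanish.  For small rational
  $\epsilon>0$, the element $\tx+\epsilon y$ is admissible, but its
  class is not in $\AT_x(S,0)$.
\end{proof}

Theorem~\ref{diag} and the unframed classification both follow from
the next two lemmas.

\begin{lem}\label{normal}
  If $A$ is admissible, then every element of $A+\hfg_{x,0+}$ is gauge
  equivalent to $c+A$ under $\hG_{x+}$.
\end{lem}

\begin{proof}
  We have $c\in\fm_0$.  Also $c\in\hfg_{-r+}$, since either $r>0$ or
  $c=0$.  Lemma~\ref{approx}, with $M'=c+A$ and $\ell=0$, moves the
  given element to $M=c+A+Z$ with $Z\in\fs_{0+}$.  Since
  $h\cdot M\in\ft(E)$, the operator $D_{h\cdot M}$ acts on $\ft(E)$ as
  $\tau$.  So $D_M$ acts on $\fs(j)$ as multiplication by $j$.  The
  element $X=\sum_{j>0}Z_j/j$ of $\fs_{0+}$ thus satisfies $D_MX=Z$ and
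  $[X,Z]=0$.  By~\eqref{exp}, $\exp(X)\cdot M=c+A$.
\end{proof}

\begin{lem}\label{rigid}
  If $A$ and $B$ are admissible and $g\in\hG$ satisfies
  $g\cdot(c+A)=c+B$, then $g\in N(S)$ and $B=\vr(g)A$.
\end{lem}

\begin{proof}
  Put $H=h\cdot(c+A)=h\cdot c+\Ad(h)A\in\ft(E)$.  The operator $D_H$
  acts as $\tau$ on $\ft(E)$ and as $\tau+\alpha(H)$ on
  $\fu_\alpha(E)$.  A nonzero element of its kernel in $\fu_\alpha(E)$
  would give $f\in E^\times$ with $\tau(f)/f=-\alpha(H)$.  This
  contradicts~\eqref{dlog}.  Indeed, if $r>0$, then $\alpha(H)$ lies in
  $\alpha(A)+\fo_E$ and has negative valuation.  If $r=0$, then $E=F$,
  and the constant term $\alpha(A_0)$ of $\alpha(H)$ is not an integer.

  The kernel of $D_H$ on $\fg(E)$ is therefore $\ft$.  It follows that
  $\fs(E)$ is the $E$-span of $\ker D_{c+A}$, and likewise of
  $\ker D_{c+B}$.  By~\eqref{conj}, $\Ad(g)$ carries the first kernel
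  onto the second.  Hence $g$ normalizes $\fs$, and so also $S$.  Now
  apply~\eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diag}]
  By~\eqref{meets}, some $A\in\fs_{-r}$ contains the stratum, and every
  such $A$ is admissible by Proposition~\ref{regular}.  The matrices
  containing the stratum form the coset $A+\hfg_{-r+}$.
  Part~\eqref{d1} is thus Lemma~\ref{approx} with $M'=A$ and $\ell=-r$.
  Part~\eqref{d2} follows from Lemma~\ref{normal}.

  In part~\eqref{d3}, we have $A-B\in\fs\cap\hfg_{-r+}=\fs_{-r+}$,
  which is the assertion if $r=0$.  Let $r>0$.  Lemma~\ref{normal}
  gives $n\in\hG_{x+}\,p\,\hG_{x+}\subset\hG_x$ with
  $n\cdot(c+A)=c+B$.  By Lemma~\ref{rigid}, $n\in N(S)$ and
  $B=\vr(n)A$.  By~\eqref{rho}, $\Ad(n)$ fixes the regular semisimple
  element $A_{-r}=B_{-r}$.  In characteristic zero, the centralizer in
  a connected reductive group of a semisimple element of its Lie
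  algebra is connected~\cite{St}, so $n\in S$.  Since $n$ stabilizes
  the lattice $\hV_{x,0}$, its eigenvalues on $\hV$ are units.  Thus
  $n\in S_0$, and $[A]=[B]$ by Corollary~\ref{action}.
\end{proof}

\begin{rmk}\label{framing}
  We read the condition on strata in the definition of framed morphisms
  in~\cite{BS} as saying that the two strata are equal, in agreement
  with the hypothesis of~\cite[Theorem 5.1(3)]{BS}.  This is necessary
  for Corollary~\ref{framed}: for $\GL_2$ and $x=0$, a permutation
  matrix exchanges the distinct formal types $\pm z^{-1}\diag(1,-1)$.
  If all gauge transformations in $\hG_x$ are allowed, then
  Lemmas~\ref{normal} and~\ref{rigid} show that two formal types are
  identified exactly when they are related by $N(S)\cap\hG_x$.
\end{rmk}

\subsection{Orbits of formal types}

By Corollary~\ref{action} and Proposition~\ref{regular}, the group
$\hW_S$ acts on $\AT(S,r)$.

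\begin{thm}[{\cite[Theorem 5.13]{BS}}]\label{iso}
  Sending $[A]$ to the trivial $G$-bundle with connection $d+A\ddz$
  induces a bijection from $\AT(S,r)/\hW_S$ onto the set of isomorphism
  classes in $\cC(S,r)$.
\end{thm}

\begin{proof}
  If $A$ is admissible, Lemma~\ref{normal} shows that all elements of
  $A+\fs_{0+}$ are gauge equivalent to $c+A$.  We thus get a map from
  $\AT(S,r)$ to isomorphism classes, and it is surjective by
  Theorem~\ref{diag}\eqref{d1}.  Two classes $[A]$ and $[B]$ have the
  same image exactly when $c+A$ and $c+B$ are gauge equivalent.
  By~\eqref{rho}, this holds if $[A]$ and $[B]$ lie in one
  $\hW_S$-orbit.  The converse is Lemma~\ref{rigid}.
\end{proof}

\begin{cor}
  On isomorphism classes, the functor $\cCfr_x(S,r)\to\cC(S,r)$ which
  forgets the trivialization is the restriction to $\AT_x(S,r)$ of the
  quotient map $\AT(S,r)\to\AT(S,r)/\hW_S$.\qed
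\end{cor}

\begin{rmk}
  In~\cite{BS}, the objects of $\cC(S,r)$ are described as having slope
  $r$, the slope being the infimum of the depths of the strata that a
  bundle contains.  This agrees with our definition, by the usual
  growth argument.  There is nothing to prove for $r=0$.  For $r>0$,
  let $H$ be as in the proof of Lemma~\ref{rigid}, and take
  $0\ne u\in V_\chi$ with $v(\chi(H))=-r$.  Then $(\tau+H)^iu$ has
  valuation $-ir$.  If an equivalent matrix $M$ contains a stratum
  $(y,r',\beta')$, then $(\tau+M)^i\hV_{y,0}\subset\hV_{y,-ir'}$.
  Letting $i\to\infty$ and using~\eqref{conj} gives $r'\ge r$.
\end{rmk}

\begin{rmk}
  For $r>0$, the action of $\hW_S$ on $\AT(S,r)$ is free, as asserted
  in the introduction of~\cite{BS}.  An element of $N(S)$ fixing $[A]$
  fixes $A_{-r}$, so it lies in $S$, and then in $S_0$
  by~\eqref{transl}.  Freeness can fail for $r=0$.  For $G=\PGL_2$, the
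  formal type with $\alpha(A_0)=\frac12$ is fixed by the affine
  reflection $\alpha(A_0)\mapsto1-\alpha(A_0)$.  This does not affect
  Theorem~\ref{iso}.
\end{rmk}

\end{document}
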